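\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\title{Sharp curvature estimates for constant mean curvature disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a compact disk embedded in $\R^3$ with constant mean curvature $H>0$ satisfies $|A|\le C/(Hd^2)$, where $d$ is the intrinsic distance to its boundary. The order of this bound is optimal, and the best constant as $Hd\to0$ is $2\sqrt2\,\pi$.
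\end{abstract}

\section{Introduction.}

We use the terminology of Meeks and Tinaglia~\cite{mt7}. An {\em $H$-surface} is a connected surface embedded in $\R^3$ whose mean curvature, the average of its principal curvatures, is a constant $H>0$. It is an {\em $H$-disk} if it is homeomorphic to a closed disk. Our main result is the following estimate for the second fundamental form of such a disk.

\begin{theorem}[Sharp Curvature Estimates]\label{main}
There is a constant $C$ such that at every interior point $p$ of every $H$-disk $M$,
\[
|A_M|(p)\le\frac{C}{H\,d_M(p,\partial M)^2}.
\]
Moreover, given $\ve>0$ there is $\tau>0$ such that $C$ can be replaced by $2\sqrt2\,\pi+\ve$ whenever $H\,d_M(p,\partial M)\le\tau$.
\end{theorem}

The main theorem of~\cite{mt7} bounds $|A_M|$ by a constant $K_0(\delta,\cH)$ when $H\ge\cH$ and the extrinsic distance to $\partial M$ is at least $\delta$. Meeks and Tinaglia later obtained a bound $K(\delta,\cH)$ under the weaker assumption that the intrinsic distance is at least $\delta$; see~\cite{mt15}. Their arguments give no rate for the growth of these constants as $\delta\cH\to0$, and we know of no rate in the literature. From now on $K_0\le K$ denote the least constants for which these two estimates hold. The next theorem determines their asymptotics, and it shows that Theorem~\ref{main} cannot be improved even for the extrinsic distance.

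\begin{theorem}[The Optimal Constant]\label{const}
\[
\lim_{\delta\cH\to0}\cH\delta^2K_0(\delta,\cH)=\lim_{\delta\cH\to0}\cH\delta^2K(\delta,\cH)=2\sqrt2\,\pi .
\]
\end{theorem}

Together with the example of a spherical cap, these theorems show that $K_0$ and $K$ are comparable to $1/(\cH\delta^2)$ in the whole range $\delta\cH\le1$. We do not determine the least $C$ that works for all values of $H\,d_M(p,\partial M)$.

Here is an outline of the proof. Near a point of large curvature an $H$-disk resembles a helicoid. It was observed in~\cite{mt7} that two sheets of this helicoid whose mean curvature vectors face each other cannot collapse on a fixed scale. We show that, on the scale of the distance $d$ to the boundary, the gap between such sheets is at least about $Hd^2$. The main difficulty is to carry this bound back to the axis without loss. The helicoid can bend and its pitch can vary~\cite{bb0,cmex,mw}, and estimates that lose a factor $1+o(1)$ on each dyadic scale do not suffice. We parameterize a large part of the disk by its Gauss map and prove that, in logarithmic coordinates, the height gained in one turn converges to a function that is harmonic {\em across} the axis. The minimum principle then gives $2\pi h\ge(1-o(1))Hd^2$, where $h=\sqrt2/|A_M|$ on the axis. Equality is approached by certain helicoidal surfaces from the family of do Carmo and Dajczer~\cite{dd}.

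The proof uses the results of~\cite{mt8,mt7,mt13,mt15} and does not reprove them. The study of multi-valued graphs through their separation, including its sublinear growth and the resulting decay of curvature, is due to Colding and Minicozzi~\cite{cmmv,cm23}. Strict spiraling and the logarithm of the Gauss map appear in the proofs of the uniqueness of the helicoid by Meeks and Rosenberg~\cite{mr8} and by Bernstein and Breiner~\cite{bb1}.

Finally, Theorem~\ref{main} applies to geodesic disks. So an $H$-surface $M$ of any topology satisfies $|A_M|\le C/(HI_M^2)$, where $I_M$ is its injectivity radius function.

\section{An estimate for $H$-disks that are close to a helicoid.}

We begin with some notation.

\begin{itemize}
\item $\B(r)$ is the open ball of radius $r$ about $\vec0\in\R^3$, $B_M(p,r)$ is the open intrinsic ball, and $d(p)=d_M(p,\partial M)$.
\item $N$ is the unit normal in the direction of the mean curvature vector, and $\kappa$ is the Gaussian curvature.
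\item $\cP$ is the universal cover of the punctured plane, with polar coordinates $(\rho,\vt)$ and $z=\rho e^{i\vt}$. A {\em multi-valued graph} is the graph of a function $u$ on a domain in $\cP$. Its {\em separation} is $w(\rho,\vt)=u(\rho,\vt+2\pi)-u(\rho,\vt)$. We write
\[
[u]=|u|/\rho+|\nabla u|+\rho|\nabla^2u|+\rho^2|\nabla^3u|.
\]
\item $\Sigma=\{(t\cos\theta,t\sin\theta,\theta)\}$ is the standard helicoid. The maximum of $|A_\Sigma|$ is $\sqrt2$, attained on the axis. Off the axis, $\Sigma$ consists of two multi-valued graphs with separation $2\pi$.
\item A sequence of $H_n$-disks $M_n$ {\em converges at the origin} to a complete surface if $\vec0\in M_n$, $d(\vec0)\to\infty$, and the balls $B_{M_n}(\vec0,r)$ converge smoothly to the corresponding balls of that surface for every $r$.
\end{itemize}

We often omit the index $n$, and we pass to subsequences freely. Statements proved along every sequence of scales or points hold uniformly. For instance, suppose that a property holds for large $n$ whenever $t_n\to\infty$ and $t_n/R_n\to0$. Then there are $\Lambda,\delta>0$ such that it holds for all $t\in[\Lambda,\delta R_n]$ when $n$ is large.

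We will use the following five results.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{mt15}}]\label{MT}
There is $\cR$ such that $d\le\cR/H$ on every $H$-disk. Also, $K(\delta,\cH)<\infty$ for all $\delta,\cH>0$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{mt8}}]\label{chord}
There is $\delta_1\in(0,\frac12)$ such that the following holds. If $M$ is an $H$-disk through $\vec0$ and $d(\vec0)>r$, then the closure of the component of $M\cap\B(\delta_1r)$ through $\vec0$ is a disk in $B_M(\vec0,r/2)$ with boundary in $\partial\B(\delta_1r)$.
\end{theorem}

The next two statements are Theorem~1.1 and Corollary~4.6 of~\cite{mt13}, applied to the disks given by Theorem~\ref{chord}.

\begin{theorem}\label{lam}
Let $M_n$ be $H_n$-disks through $\vec0$ with $d(\vec0)\to\infty$ and $|A_{M_n}|(\vec0)\ge1$. Then a subsequence satisfies one of the following.
\begin{enumerate}[(a)]
\item $M_n$ converges at the origin to a helicoid.
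\item There is a line $\ell$ through $\vec0$ such that for every $r>0$, uniformly at the points of $B_{M_n}(\vec0,r)$ at distance at least $1/r$ from $\ell$, we have $|A_{M_n}|\to0$ and the normal lines become parallel to $\ell$.
\end{enumerate}
\end{theorem}

Note that (b) holds if $|A_{M_n}|(\vec0)\to\infty$. If $|A_{M_n}|$ is bounded on a fixed intrinsic ball about $\vec0$, then (a) holds, since that ball has a smooth nonflat limit.

\begin{theorem}\label{three}
There is $c_0\in(0,1)$ such that the following holds. Suppose that three points $x_i$ of an $H$-disk $M$ satisfy $d(x_i)>\eta$, and that $d_M(x_i,x_j)\ge\eta$ and $|x_i-x_j|\le c_0\eta$ for $i\ne j$. Then $|A_M|\le1/(c_0\eta)$ on $B_M(x_1,c_0\eta)$.
\end{theorem}

\begin{theorem}[{\cite[Lemma 2.2]{mpr}}]\label{stab}
Let $L$ be a two-sided stable surface of constant mean curvature immersed in $\R^3-\{\vec0\}$. If every divergent path of finite length in $L$ tends to $\vec0$, then the closure of $L$ is a plane.
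\end{theorem}

The rest of this section proves the next theorem, from which Theorem~\ref{main} follows by rescaling.

\begin{theorem}\label{key}
If $H_n$-disks $M_n$ converge at the origin to $\Sigma$, then
\[
\limsup_{n\to\infty}H_n\,d_{M_n}(\vec0,\partial M_n)^2\le2\pi .
\]
\end{theorem}

The steps of the proof are as follows.
\begin{enumerate}[1.]
\item In Section~\ref{s1} we extend the two halves of the helicoid to a definite fraction of the distance to the boundary, with polynomial decay estimates.
\item In Section~\ref{s2} we show that their separations converge to a single harmonic function on a strip.
\item In Section~\ref{s3} we bound the separations from below far from the axis.
\item In Section~\ref{s4} we apply the minimum principle.
\end{enumerate}

\subsection{Extending the two multi-valued graphs.}\label{s1}

We will use an elementary consequence of embeddedness.
\begin{itemize}
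\item[$(\dagger)$] Suppose that an embedded surface contains two multi-valued graphs over $\{t/2\le\rho\le2t,\ |\vt|\le2\pi\}$, relative to two planes through $\vec0$, and that both satisfy $|u|/\rho+|\nabla u|\le\sigma$. Then the angle between the planes is at most $C\sigma$.
\end{itemize}
Indeed, otherwise the graphs would cross transversely near the line where the planes meet.

\begin{proposition}\label{spiral}
Suppose that $M_n$ converges at the origin to $\Sigma$, and that $R_n\to\infty$ with $R_n\le d(\vec0)$. There are unit vectors $e_n\to(0,0,1)$ such that the following holds when $e_n$ is taken as the vertical direction. Given $\ve>0$ there are $\Lambda,\delta,C>0$ such that, for $n$ large, each half of the helicoid continues in $M_n$ as a multi-valued graph $u$ over $\{\Lambda\le\rho\le\delta R_n,\ |\vt|\le20\pi\}$ with
\begin{gather}
[u]\le C\beta(\rho),\qquad \beta(\rho)=\rho^{-9/10}+(\rho/R_n)^{9/10},\label{decay}\\
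w>0,\qquad\rho|\nabla w|+\rho^2|\nabla^2w|\le\ve w,\qquad C^{-1}\rho^{-\ve}\le w\le C\rho^\ve.\label{harn}
\end{gather}
If the vertical direction is tilted by angles $\sigma_n\to0$, the same holds with $\beta+\sigma_n$ in place of $\beta$.
\end{proposition}

\begin{proof}
Call a sequence $t_n$ {\em intermediate} if $t_n\to\infty$ and $t_n/R_n\to0$. For such a sequence, the surfaces $t_n^{-1}M_n$ satisfy (b) of Theorem~\ref{lam} for some line $\ell$. Let $\gamma$ be a unit speed geodesic of $M_n$ from $\vec0$ that converges to one half of the $x_1$-axis.

\smallskip\noindent{\em Step 1: the curves $t\mapsto t_n^{-1}\gamma(t_nt)$ converge to a ray orthogonal to $\ell$.}
Let $a(t)$ be $t$ times the maximum of $|A|$ on the closure of $B_M(\gamma(t),t/2)$. On $\Sigma$ this quantity is less than $1/2$ for $t\ge12$. Suppose that $t_n$ is intermediate and $a\le1$ on $[12,t_n]$. After rescaling, the balls centered along $\gamma((0,t_n])$ converge smoothly away from the origin, and by (b) their limit lies in a plane orthogonal to $\ell$. So this part of $\gamma$ converges to a unit segment from $\vec0$ orthogonal to $\ell$. The last ball then stays away from $\ell$, and (b) gives $a(t_n)\to0$.

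It follows that the first time after $12$ at which $a=1$ is neither bounded nor intermediate along any subsequence. Hence our supposition holds for every intermediate sequence, and Step~1 follows.

\smallskip\noindent{\em Step 2: the separation.}
By Step~1 and (b), the piece of $t_n^{-1}M_n$ through $\gamma(t_n)/t_n$ continues as a graph over any given compact subset of the universal cover of $\ell^\perp-\{\vec0\}$, and these graphs tend smoothly to zero. So there are $\Lambda,\delta$ such that for $t\in[\Lambda,\delta R]$ the piece of $M$ through $\gamma(t)$ is a graph $u_t$ over
\[
U_t=\{t/2\le\rho\le2t,\ |\vt|\le30\pi\},
\]
on which $t|A|\le1$. Here the reference plane passes through $\vec0$ and is parallel to $T_{\gamma(t)}M$, and $\gamma(t)$ lies over $\vt=0$.

By embeddedness, the separation $w_t$ of $u_t$ vanishes either identically or nowhere. Both alternatives are open in $t$, and $w_\Lambda$ is close to $2\pi$. Thus $w_t>0$ for all $t$.

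The separation is a difference of two solutions of the same mean curvature equation. So for intermediate $t_n$, the positive functions $w_{t_n}(t_nz)/w_{t_n}(t_n,0)$ solve linear elliptic equations that converge to the Laplace equation on $\cP$. By the Harnack inequality they converge to a positive harmonic function. Since $\cP$ is conformally $\mathbb C$, we get
\begin{equation}\label{one}
w_{t_n}(t_nz)/w_{t_n}(t_n,0)\longrightarrow1\quad\text{smoothly on compact subsets of }\cP.
\end{equation}
The same holds for any reference planes that converge to $\ell^\perp$, and such a change of plane multiplies the separation by $1+o(1)$. In particular $w_{2t_n}(2t_n,0)/w_{t_n}(t_n,0)\to1$. After adjusting $\Lambda$ and $\delta$, iteration gives $w_t\le Ct^{1/10}$.

\smallskip\noindent{\em Step 3: decay of the curvature.}
Let $b(t)\le1$ be $t$ times the maximum of $|A|$ on the graph over $U_t$. We claim that $b\le C\beta$ on $[\Lambda,\delta R]$. Otherwise the maximum of $b/\beta$ tends to infinity. If it is attained at $t_n$, then $\beta(t_n)\to0$, so $t_n$ is intermediate. Put
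\[
v_n(z)=\frac{u_{t_n}(t_nz)-u_{t_n}(t_n,0)}{t_nb(t_n)}.
\]
The gradient of $v_n$ vanishes at the point below $\gamma(t_n)/t_n$. By maximality,
\[
|\nabla^2v_n|\le C\rho^{-1}(\rho^{9/10}+\rho^{-9/10})
\]
on each compact subset of $\{|\vt|\le\pi\}$, for $n$ large. Both $w_t/t$ and $Ht\le\cR t/R$ are at most $C\beta(t)$, and $\beta(t_n)=o(b(t_n))$. So the separation of $v_n$ tends to zero, and $v_n$ converges smoothly to a single-valued harmonic function $v$ on $\mathbb C-\{0\}$. The normalization gives $\nabla^2v\not\equiv0$.

On the other hand, the growth bound forces the holomorphic function $v_{zz}$ to be $c/z$. Since $v_z$ is single-valued, $c=0$. This contradiction proves the claim.

\smallskip\noindent{\em Step 4: the vertical direction.}
Let $e_n=\pm N(\gamma(\sqrt R))$. Integrating the bound $|A|\le C\beta(t)/t$ along $\gamma$ gives $|N(\gamma(t))\mp e_n|\le C\beta(t)$. Taking $t$ large and fixed shows that $e_n\to(0,0,1)$ for the right choice of sign. The same integral bounds the turning of $\gamma$, so $\gamma$ stays in a narrow cone. Hence the graphs $u_t$ fit together into a graph over $e_n^\perp$. Step~3, interior estimates and integration in $\rho$ give \eqref{decay}, and \eqref{one} gives \eqref{harn}. The same reasoning applies to tilted directions.

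By $(\dagger)$, the vector obtained from the other half of the helicoid differs from $e_n$ by at most $C\beta(\sqrt R)=C\min\beta$. So $e_n$ serves for both halves.
\end{proof}

\subsection{The separation as a harmonic function.}\label{s2}

Suppose from now on that Theorem~\ref{key} fails. By Theorem~\ref{MT}, $H_n\to0$. Set
\[
R=R_n=H_n^{-1/2},\qquad S=\log R.
\]
We may assume that $d(\vec0)\ge\sqrt m\,R$ for a fixed $m>2\pi$. We rotate $M_n$ so that the vector $e_n$ of Proposition~\ref{spiral} is vertical. We first follow the axis of the helicoid through many more than $S$ turns.

\begin{lemma}\label{axis}
There are $k_n\to\infty$ and curves $\Gamma\colon[-k_nS,k_nS]\to M_n$, with $\Gamma(0)$ at bounded intrinsic distance from $\vec0$ and $N(\Gamma(\theta))=(\cos\theta,\sin\theta,0)$, that have the following properties. Put $h=\sqrt2/(|A|\circ\Gamma)$.
\begin{enumerate}[1.]
\item $h=R^{o(1)}$ uniformly, and $\Gamma$ has length at most $R^{o(1)}$.
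\item For any $|\theta_n|\le k_nS$, the surfaces $h(\theta_n)^{-1}(M_n-\Gamma(\theta_n))$ converge at the origin to $\Sigma$, after rotations about the vertical axis.
\item The vectors that Proposition~\ref{spiral} assigns to these surfaces and the radii $R/h(\theta_n)$ are within $R^{-2/5}$ of the vertical.
\end{enumerate}
\end{lemma}

\begin{proof}
The Gauss map of $\Sigma$ is a local diffeomorphism, so $\Gamma$ exists for $\theta$ near $0$. Fix $k\ge1$. Let $\Theta_n\le kS$ be maximal such that $\Gamma$ exists for $|\theta|\le\Theta_n$ and satisfies
\begin{equation}\label{open}
|A|\le2/h\ \text{ on }B_M(\Gamma(\theta),h),\qquad|\Gamma'|\le2h,\qquad|h'|\le h/(200k).
\end{equation}
On this interval $R^{-1/100}\le h\le R^{1/100}$, and $\Gamma$ has length at most $R^{1/50}$.

Let $|\theta_n|\le\Theta_n$. By Theorem~\ref{lam}, the surfaces in item~2 converge to some helicoid. After a fixed similarity and a small translation, Proposition~\ref{spiral} applies to them. In the original scale, the resulting graphs satisfy $|u|/\rho+|\nabla u|\le CR^{-0.44}$ for $\rho$ comparable to $\sqrt R$. This remains true if their reference plane and its center are translated to $\vec0$. Comparing them by $(\dagger)$ with the graphs that start at $\vec0$ gives item~3.

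In particular, the limit helicoid is vertical. Its normal at the origin is horizontal, so the origin is on its axis. As $|A|=\sqrt2$ there, the limit is a rotation of $\Sigma$ or of its mirror image. Hence the inequalities \eqref{open} are strict for $n$ large, and $h'/h\to0$ uniformly. It follows that $\Theta_n=kS$ and that item~1 holds. The handedness is constant along $\Gamma$ by continuity. Finally, let $k=k_n$ tend to infinity slowly.
\end{proof}

Apply Proposition~\ref{spiral} at each point $\Gamma(\theta)$, always with the same vertical direction. We measure the polar angle so that the two rulings through $\Gamma(\theta)$ correspond to $\vt=\theta\pm\pi/2$. The graphs for nearby values of $\theta$ agree on their overlaps, because they continue the same piece of $M$. Their centers are within $R^{o(1)}$ of $\vec0$. So for some $\delta>0$ they form two multi-valued graphs $u^\pm$ over
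\[
\{R^{1/30}\le\rho\le\delta R,\ |\vt|\le k_nS\},
\]
with $N$ pointing up on $u^+$ and down on $u^-$. These graphs and their separations $w^\pm$ satisfy
\begin{gather}
[u^\pm]\le C\beta_*,\qquad\beta_*=(R^{1/30}/\rho)^{1/2}+(\rho/R)^{1/2},\label{g1}\\
\rho|\nabla w^\pm|+\rho^2|\nabla^2w^\pm|\le w^\pm/5,\qquad0<w^\pm\le R^{1/5},\label{g2}\\
u^+(\rho,\vt)<u^-(\rho,\vt)<u^+(\rho,\vt+2\pi).\label{order}
\end{gather}
The order \eqref{order} holds near the axis and persists by embeddedness. Decreasing $\delta$, we also have $|\nabla u^\pm|\le1$.

\begin{lemma}\label{gauss}
For $n$ large, $\Gamma$ extends to a smooth map $X\colon\{|s|\le S/8,\ |\theta|\le k_nS\}\to M_n$ such that
\[
N\circ X=(\sech s\cos\theta,\ \sech s\sin\theta,\ \tanh s),\qquad\kappa\circ X\le-1/R,\qquad\partial_\theta X_3>0.
\]
For $S/20\le\pm s\le S/8$, the point $X(s,\theta)$ lies on the graph of $u^\pm$, over a point with $\log\rho=|s|+o(S)$ and $\vt=\theta+O(1)$. At that point
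\begin{equation}\label{match}
X_3(s,\theta+2\pi)-X_3(s,\theta)=(1+o(1))\,w^\pm(\rho,\vt).
\end{equation}
These statements hold uniformly wherever both sides are defined.
\end{lemma}

\begin{proof}
Take any $|\theta_n|\le k_nS$. Translate and rescale so that $\Gamma(\theta_n)=\vec0$ and $h(\theta_n)=1$, and shift $\theta$ and $\vt$ by $\theta_n$. For bounded $s$ and $\theta$, the map $X$ exists and has the stated properties by the convergence to $\Sigma$.

Let $u$ be one of the two graphs centered at this point, and put $T=R^{1/3}$. The mean curvature is now at most $T^{-5}$. By Lemma~\ref{axis} and Proposition~\ref{spiral}, $[u]\le C\rho^{-9/10}$ and $w\ge C^{-1}\rho^{-1/10}$ for $\Lambda\le\rho\le T$. Let $\phi=zu_z$. Since $\phi_{\bar z}=z\Delta u/4$, the mean curvature equation gives
\begin{equation}\label{dbar}
\rho|\phi_{\bar z}|+\rho^2|\nabla\phi_{\bar z}|\le C(\rho^{-17/10}+\rho^2T^{-5})\le C/\rho .
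\end{equation}
The change of $\phi$ in one turn is $zw_z$. We claim that
\begin{equation}\label{slow}
\rho|\nabla\phi|=o(w)\quad\text{at }\rho=t_n,\text{ whenever }t_n\to\infty\text{ and }t_n\le T^{1/2}.
\end{equation}

By \eqref{harn} it suffices to consider $|\vt|\le\pi$. Put
\[
b(t)=\max_{|\vt|\le\pi}\frac{t|\nabla\phi|(t,\vt)}{w(t,0)}\le Ct^{1/5},
\]
and suppose that $b(t_n)\ge\ve_0>0$. Let $t_n'$ maximize $b(t)\min(t/t_n,t_n/t)^{1/2}$ on $[\Lambda,T]$. The bound $b\le Ct^{1/5}$ forces $t_n'\to\infty$ and $t_n'\le Ct_n^{5/3}\le CT^{5/6}$. Moreover,
\[
b(t_n')\ge\ve_0,\qquad b(\rho t_n')\le b(t_n')\max(\rho,1/\rho)^{1/2}.
\]
By \eqref{harn}, \eqref{dbar} and interior estimates, the functions
\[
\frac{\phi(t_n'z)-\phi(t_n',0)}{b(t_n')\,w(t_n',0)}
\]
converge in $C^1_{\rm loc}$ to a nonconstant, single-valued holomorphic function $\psi$ on $\mathbb C-\{0\}$ with $|z\psi'|\le\max(\rho,1/\rho)^{1/2}$. Then $z\psi'$ is constant, and the constant is zero because $\psi$ is single-valued. This contradiction proves \eqref{slow}.

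In the rest of the proof, error terms refer to the range in \eqref{slow}. Since $u_\vt=-2\,{\rm Im}\,\phi$, integration over one turn gives
\begin{equation}\label{im}
-{\rm Im}\,\phi=(1+o(1))\,w/4\pi .
\end{equation}
So $\arg\phi\in(-\pi,0)$ and $w\le C|\phi|$. Integrating \eqref{slow} in $\rho$ and using \eqref{harn} for every $\ve$, we also find $\log|\phi|=o(\log\rho)$.

On the graph, the coordinates $(s,\theta)$ of the normal are determined by $2\sinh|s|=1/|u_z|$ and $\theta=-\arg u_z+{\rm const}$. Thus $G=\log(2\sinh|s|)+i\theta$ satisfies
\[
G=\log z-\log\phi+{\rm const},\qquad|dG-d\log z|=o(w/|\phi|)\,|d\log z|.
\]
So the Gauss map is a local diffeomorphism here. The lift of a line $\theta={\rm const}$ moves outward, with $\vt-\theta$ bounded and $\log\rho=(1+o(1))|s|$. Since $T^{1/2}=R^{1/6}$, the lift exists up to $|s|=S/8$. This defines $X$.

Along a curve $s={\rm const}$ we have $d\log z=(i+o(w/|\phi|))\,d\theta$. Since $du=2\,{\rm Re}(\phi\,d\log z)$, equation \eqref{im} gives
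\[
\partial_\theta X_3=-2\,{\rm Im}\,\phi+o(w)=(1+o(1))\,w/2\pi.
\]
This proves the positivity and \eqref{match}. Next, $|u_{zz}|=(1+o(1))|\phi|/\rho^2$ and $|u_{z\bar z}|=o(|\phi|/\rho^2)$. Hence $-\kappa\ge cw^2\rho^{-4}\ge cR^{-7/10}$. Returning to the original scale and center gives the lemma, by item~1 of Lemma~\ref{axis}.
\end{proof}

\begin{proposition}\label{harmonic}
There is a harmonic function $V\ge0$ on the strip $(-\frac18,\frac18)\times\R$ with $V(0,0)=2\pi$ such that, along a subsequence,
\[
w^\pm(R^t,Sy)\longrightarrow V(\pm t,y)\quad\text{locally uniformly for }t\in(\tfrac1{20},\tfrac18),\ y\in\R .
\]
\end{proposition}

\begin{proof}
Regard $X$ locally as a function on the unit sphere, and let $q=\langle X,N\rangle$. Then $X=\nabla q+qN$ and $dX=\nabla^2q+q\,{\rm Id}=-A^{-1}$. The trace of $dX$ is $\lambda=-2H/\kappa$, and taking the divergence gives $\Delta_{\mathbb S^2}X=\nabla\lambda-\lambda N$. The metric of the sphere is $\sech^2s\,(ds^2+d\theta^2)$, so the third component of this identity reads
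\[
(\partial_s^2+\partial_\theta^2)X_3=\partial_sf+f\tanh s,\qquad f=\lambda\sech^2s.
\]
By Lemma~\ref{gauss}, $|f|\le2/R$. For fixed $k$, the Newtonian potential of the right-hand side on the rectangle $\{|s|\le S/8,\ |\theta|\le kS\}$ is therefore $O(S^3/R)=o(1)$.

Consequently the positive function $W(s,\theta)=X_3(s,\theta+2\pi)-X_3(s,\theta)$ differs from a harmonic function by $o(1)$ on each such rectangle. Also $W(0,0)\to2\pi$. By the Harnack inequality, a subsequence of the functions $W(St,Sy)$ converges locally uniformly to a harmonic function $V\ge0$ with $V(0,0)=2\pi$.

For $S/20\le\pm s\le S/8$, the continuous map $(|s|,\theta)/S\mapsto(\log\rho,\vt)/S$ is uniformly close to the identity. So its image contains any given compact subset of $(\frac1{20},\frac18)\times\R$ for $n$ large. Now \eqref{match} finishes the proof.
\end{proof}

\subsection{The gap between the sheets on the scale of the boundary.}\label{s3}

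The goal of this section is the following bound.

\begin{proposition}\label{outer}
If $\delta'\in(0,\delta)$ and $|\vt_n|\le k_nS/2$, then
\[
\liminf_{n\to\infty}\,(u^--u^+)(\delta'R,\vt_n)\ge(\sqrt m-2\delta')^2.
\]
\end{proposition}

We will continue the sheets to the full intrinsic distance $\sqrt m\,R$ and pass to a limit equation for the gap. The first lemma estimates solutions of that equation. Its proof uses a radial test function in the manner of Pogorelov~\cite{po}.

\begin{lemma}\label{torsion}
Let $B$ be a geodesic disk of radius $a$ and center $o$, with $\kappa\le0$. If $\omega>0$ is smooth on $\overline B$ and $\Delta\omega-2\kappa\omega\le-4$, then $\omega(o)\ge a^2$.
\end{lemma}

\begin{proof}
Scale so that $a=1$, and write the metric as $dr^2+J^2d\theta^2$. Then $J''=-\kappa J\ge0$, where primes denote derivatives in $r$. The function $f=\log\omega$ satisfies $\Delta f+|\nabla f|^2-2\kappa+4e^{-f}\le0$. Put
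\[
L=\log(1/r),\qquad Q=1-r^2,\qquad\chi=QL,\qquad E=\chi f'^2-\chi'f'+4\chi e^{-f}.
\]
Multiplying the inequality by $\chi$ and integrating by parts gives $\int_0^{2\pi}I(\theta)\,d\theta\le0$, where $I=\int_0^1(EJ+2\chi J'')\,dr$. Since $J(r)=r+\int_0^r(r-t)J''(t)\,dt$,
\[
I=\int_0^1E\,r\,dr+\int_0^1J''(t)\Big[2\chi(t)+\int_t^1E\cdot(r-t)\,dr\Big]dt.
\]

From $2r^2L\le Q\le2L$ we get $|\chi'|\le2Q/r$, and so $E\ge-\chi'^2/(4\chi)\ge-2/r^2$. The bracket is therefore at least
\[
2(1-t^2)L(t)-2(L(t)-1+t)=2(1-t-t^2L(t))\ge0.
\]

For the first integral, write $f=\log Q+\varphi$. Using $\varphi'^2\ge0$ and $e^{-\varphi}\ge1-\varphi$, we find
\[
rE\ge r(4L-2)+\big((Q-2r^2L)\varphi\big)'.
\]
The first term has integral zero. The factor $Q-2r^2L$ equals $1$ at $r=0$ and vanishes to second order at $r=1$, so the second term has integral $-f(o)$. Thus $I\ge-f(o)$ for every $\theta$, and $f(o)\ge0$.
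\end{proof}

The next two lemmas will prevent the sheets from joining along a second axis. We use the standard fact that, in an $H$-surface, an intrinsic ball of radius $a\le1/H$ that avoids the boundary has area at least $ca^2$.

\begin{lemma}\label{area}
There are $\ve_0,C_0>0$ such that the following holds. Let $\Omega$ be a finite union of piecewise smooth closed subdisks of an $H$-disk, with disjoint interiors. Suppose that their boundaries lie in $\B(\ve_0/H)$ and have total length $L\le\ve_0/H$. Then
\[
\Area(\Omega)\le C_0/H^2,\qquad\Area(\Omega\cap\B(a))\le La+C_0a^2\quad\text{for all }a>0.
\]
\end{lemma}

\begin{proof}
Scale so that $H=1$. For a vector field $Y$, the first variation formula gives
\begin{equation}\label{fv}
\int_\Omega\dv_\Omega Y\le\int_{\partial\Omega}|Y|+2\int_\Omega|Y|.
\end{equation}
If the first assertion fails, there are such sets $\Omega_n$ with $\ve_0=1/n$ and areas tending to infinity. By Theorem~\ref{MT}, they lie in $\B(\cR+1)$ and have locally bounded second fundamental forms in $\R^3-\{\vec0\}$. Taking $Y=x$ in \eqref{fv} gives $\int_{\Omega_n}(1-|x|)\le o(1)$. So the area outside $\B(1/2)$ also tends to infinity.

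Hence there are points $x_n,x_n'\in\Omega_n-\B(1/2)$, at intrinsic distance bounded away from zero, whose positions have the same limit and whose normals have the same limit. By embeddedness and the maximum principle, the pieces through these points converge to the same surface. Continuing this surface gives a simply-connected immersed surface of mean curvature one, in which every divergent path of finite length tends to $\vec0$. Over each compact subdomain, the two pieces continue as normal graphs whose difference does not vanish. The normalized differences converge to a positive Jacobi function, so the limit surface is stable. This contradicts Theorem~\ref{stab}.

For the second assertion, $Y=x/|x|$ in \eqref{fv} gives $\int_\Omega|x|^{-1}\le L+2\Area(\Omega)\le C$. The field $Y=x/\max(a,|x|)^2$ has divergence $2/a^2$ in $\B(a)$ and nonnegative divergence elsewhere. So $2a^{-2}\Area(\Omega\cap\B(a))\le L/a+2C$, and it remains to enlarge $C_0$.
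\end{proof}

On an $H$-surface with induced metric $g$, define
\[
\wt g=e^{H^2|x|^2}g .
\]
We have $\kappa\le H^2$, and $\Delta|x|^2=4+4H\langle x,N\rangle\ge2$ in $\B(\frac1{2H})$. So $\wt g$ has nonpositive curvature in that ball.

\begin{lemma}\label{geod}
Given $r>0$ and $t_0\in(0,\delta_1r/4)$, there are $j_0\in\mathbb N$ and $H_0>0$ such that the following holds. Let $M$ be an $H$-disk through $\vec0$ with $H\le H_0$ and $d(\vec0)\ge r$. Then there do not exist $j_0$ unit speed $\wt g$-geodesics $\alpha_j$ from $\vec0$ to a common point, with lengths in $(t_0,r)$, for which the balls $B_j=B_M(\alpha_j(t_0),t_0/10)$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Suppose that there are $j_0$ such geodesics, and that $H$ is small in terms of $j_0$ and $r$. We will bound $j_0$ in terms of $r$ and $t_0$ alone.

At most one $\alpha_j$ contains no cut point of $\vec0$ for $\wt g$; discard it. Let $p$ be the cut point on one of the others. As there are no conjugate points, $\vec0$ is joined to $p$ by finitely many minimizing geodesics, and by at least two. They meet only at their ends, so the two outermost ones bound a disk $D_p\subset M$ containing all of them.

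By the Gauss--Bonnet theorem, $\wt g$ has positive curvature somewhere in the geodesic digon $D_p$. So $D_p$ leaves $\B(\frac1{2H})$, and $\Area(D_p)\ge c/H^2$. Also, the distance from $\vec0$ to $p$ exceeds $t_0$. Otherwise $\partial D_p$, and hence $D_p$, would lie in the disk in $\overline{\B}(\delta_1r/2)$ given by Theorem~\ref{chord}. In particular, $\alpha_j(t_0)\in D_p$.

Minimizing geodesics to distinct cut points meet only at $\vec0$. So any two of the disks $D_p$ are nested or have disjoint interiors. Let $\Omega$ be the union of the maximal ones. By Lemma~\ref{area} there are at most $C_0/c$ maximal disks. Hence the length of $\partial\Omega$ is at most $2rC_0/c$, and the same lemma bounds the area of $\Omega\cap\B(2t_0)$. Neither bound depends on $j_0$.

Each $B_j$ is centered in $\Omega$. If the concentric ball of half the radius lies in $\Omega$, then $B_j$ contains area at least $ct_0^2$ of $\Omega\cap\B(2t_0)$. Otherwise that smaller ball meets $\partial\Omega$, which is connected and contains $\vec0$. In that case $B_j$ contains length at least $t_0/20$ of $\partial\Omega$, unless $\vec0\in B_j$. Since the $B_j$ are disjoint, this bounds $j_0$.
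\end{proof}

\begin{proof}[Proof of Proposition~\ref{outer}]
Let $\wh M_n=R^{-1}M_n$ and $r=\sqrt m$. The disk $\wh M_n$ has mean curvature $1/R\to0$, and $d(\vec0)\ge r$. Shift $\vt$ by a multiple of $2\pi$ so that $\vt_n$ converges.

By \eqref{g1}--\eqref{order}, the two rescaled graphs converge on compact subsets of $\{0<\rho<\delta\}\subset\cP$ to the same single-valued minimal graph. This graph extends smoothly through $\vec0$ by~\cite{bers}. Let $F$ be its parameterization by geodesic normal coordinates at $\vec0$.

Let $D_a$ be the disk of radius $a$ in these coordinates, and let $\wt D_a$ be the universal cover of $D_a-\{0\}$. Call $a$ {\em regular} if
\begin{itemize}
\item $F$ extends to a minimal immersion of $D_a$ in normal coordinates, and
\item both graphs continue in $\wh M_n$, as normal graphs converging smoothly to $F$, over each compact subset of $\wt D_a$.
\end{itemize}
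Fix $t_0<\min(\delta/3,\delta_1r/4)$, so that $3t_0$ is regular. A point of either continuation over radius $t$ can be joined to $\vec0$ in $\wh M_n$ by a path of length $t+o(1)$: go radially inward to $\Gamma$, and then follow $\Gamma$.

\begin{claim}
Every $a<r$ is regular.
\end{claim}

\begin{proof}
Suppose that $a\in[3t_0,r)$ is regular, and put $\eta=\min(t_0,r-a)/1000$. Take $y\in\wt D_a$ of radius $a'>2t_0$. Let $y^j\in\wh M_n$ be the point of the continuation of $u^+$ over the translate of $y$ by $j$ turns. Let $j_0$ be given by Lemma~\ref{geod}. We first show that, for $n$ large, no intrinsic ball of radius $\eta$ contains $j_0$ of the points $y^1,\dots,y^{2j_0}$.

Suppose that the ball centered at $x$ does. For each of these $j_0$ indices, let $\sigma_j$ be the $\wt g$-geodesic of length $a'-\eta$ that starts on the $j$-th turn, over the point of radius $\eta$ on the ray to $y$, in the radial direction. It converges to the radial segment, so it ends within $o(1)$ of $y^j$. Join $\vec0$ to its initial point, and its final point to $x$, by paths of length at most $2\eta$.

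The resulting path has length less than $a+3\eta<r$. So it lifts by the exponential map of $\wt g$ to the ball of radius $a+3\eta$ in $T_{\vec0}\wh M_n$. With the pulled back metric, this ball is convex and nonpositively curved. The radial segment to the end of the lift projects to a geodesic $\alpha_j$ from $\vec0$ to $x$. By convexity of the distance between geodesics, $\alpha_j$ and $\sigma_j$ stay within $2\eta$ of each other when parameterized proportionally. Their lengths differ by at most $4\eta$.

So $\alpha_j(t_0)$ is within $10\eta$ of the point on the $j$-th turn over radius $t_0$ on the ray to $y$. The intrinsic balls of radius $t_0/2$ about these latter points are pairwise disjoint, because $w^+>0$. This contradicts Lemma~\ref{geod}.

Now let $x_1$ be the point over $y$ on either continuation. By what we have shown, we can choose $x_2,x_3$ among $y^1,\dots,y^{2j_0}$ so that the three points are at mutual intrinsic distance at least $\eta$. They have the same limit in $\R^3$, and $d(x_i)>\eta$. Theorem~\ref{three} gives $|A|\le1/(c_0\eta)$ on the intrinsic ball of radius $c_0\eta$ about $x_1$.

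These balls converge smoothly to minimal disks. By analyticity, the limits are the continuation of $F$, whichever subsequence, graph and turn is used. Since $\eta$ does not depend on $y$, the radius $a+c_0\eta/2$ is regular. The claim follows.
\end{proof}

Let $v_n$ be the difference of the two normal graph functions, measured from the continuation of $u^+$ in the direction of its mean curvature vector. By \eqref{order} and embeddedness, $v_n>0$. With respect to this direction, the two graphs have mean curvatures $1/R$ and $-1/R$. Subtracting their equations gives $\mathcal L_n(Rv_n)=-4$, where the linear operators $\mathcal L_n$ converge smoothly to the Jacobi operator $\Delta-2\kappa$ of $F$.

Let $y_0\in\wt D_r$ be the limit of the points with horizontal polar coordinates $(\delta',\vt_n)$. Its radius is at most $2\delta'$. At these points $v_n$ is $1+o(1)$ times the distance between the two sheets, so
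\[
Rv_n\le(1+o(1))\,(u^--u^+)(\delta'R,\vt_n).
\]
We may assume that the right-hand side converges to the lower limit in the proposition, and that this is finite. By the Harnack inequality, $Rv_n$ then converges to a solution $\omega\ge0$ of
\[
\Delta\omega-2\kappa\omega=-4\quad\text{on }\wt D_r .
\]
It remains to prove that $\omega(y_0)\ge(r-2\delta')^2$.

Since $\omega$ may be multi-valued, we compare it with a single-valued solution. Fix $a<r$. Put $\omega_0=0$, and let $\omega_{i+1}$ solve $\Delta\omega_{i+1}=2\kappa\omega_i-4$ on $D_a$ with zero boundary values. As $\kappa\le0$, these functions are superharmonic and increase with $i$.

Suppose that $\omega\ge\omega_i$ on $\wt D_a$. Then $\omega-\omega_{i+1}$ is superharmonic and bounded below on $\wt D_a$, which is conformally a half-plane, and it is nonnegative on the boundary line. So $\omega\ge\omega_{i+1}$. By induction this holds for all $i$.

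By the weak Harnack inequality and elliptic estimates, the $\omega_i$ converge to a smooth positive solution $\omega_\infty\le\omega$ of the same equation on $D_a$. Lemma~\ref{torsion}, applied to geodesic disks about the projection of $y_0$, gives $\omega(y_0)\ge(a-2\delta')^2$. Now let $a\to r$.
\end{proof}

\subsection{The final step in the proof of Theorem~\ref{key}.}\label{s4}

Let $w$ be $w^+$ or $w^-$, and use the coordinates $\sigma=\log\rho$ and $\vt$, with Laplacian $\Delta_0=\partial_\sigma^2+\partial_\vt^2$. Subtracting the mean curvature equations on consecutive turns, and using \eqref{g1} and \eqref{g2}, gives $|\Delta_0w|\le C\beta_*^2w$. We also have $\partial_\sigma^2\beta_*=\beta_*/4$, $|\partial_\sigma\beta_*|\le\beta_*/2$ and $|\partial_\sigma w|\le w/5$. Therefore
\[
\Delta_0\big((1-\beta_*)w\big)\le\big(C\beta_*+\tfrac15-\tfrac14\big)\beta_*w\le0
\]
for $R^{1/16}\le\rho\le\delta'R$, if $\delta'$ is small and $n$ is large.

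Let $V$ be given by Proposition~\ref{harmonic}, and put
\[
\mu=\inf\{V(t,y)\mid|t|\le\tfrac1{16},\ y\in\R\}\in[0,2\pi].
\]
Consider the superharmonic function $(1-\beta_*)w$ on the rectangle
\[
\{S/16\le\sigma\le S+\log\delta',\ |\vt|\le kS\}.
\]
It is at least $\mu-o(1)$ on the inner side, and it is positive on the sides $\vt=\pm kS$. By \eqref{order},
\[
w^+(\rho,\vt)>(u^--u^+)(\rho,\vt),\qquad w^-(\rho,\vt)>(u^--u^+)(\rho,\vt+2\pi).
\]
So by Proposition~\ref{outer}, the function is at least $(1-\sqrt{\delta'})(\sqrt m-2\delta')^2-o(1)$ on the outer side.

Rescale the rectangle by $1/S$, compare with the harmonic function having these boundary values, and evaluate at $\sigma=S/10$. Letting $n\to\infty$, then $k\to\infty$, and then $\delta'\to0$, we obtain
\[
V(\pm\tfrac1{10},y)\ge\tfrac{24}{25}\,\mu+\tfrac1{25}\,m\qquad\text{for all }y\in\R,
\]
since $(\frac1{10}-\frac1{16})/(1-\frac1{16})=\frac1{25}$. The function $V$ is harmonic and bounded below, so this inequality holds on the whole strip $|t|\le\frac1{10}$. In particular $\mu\ge\frac{24}{25}\mu+\frac1{25}m$. Thus $m\le\mu\le2\pi$, contrary to the choice of $m$. This proves Theorem~\ref{key}.\qed

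\section{The Sharp Curvature Estimates for $H$-disks.}

In this section we deduce Theorem~\ref{main} from Theorem~\ref{key}, and then construct the examples needed for Theorem~\ref{const}.

\subsection{The upper bound.}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with the second assertion. If it fails for some $\ve>0$, there are $H_n$-disks $M_n$ and points $p_n$ such that, with $d_n=d(p_n)$,
\[
H_nd_n\to0,\qquad H_n|A|(p_n)\,d_n^2\ge2\sqrt2\,\pi+\ve.
\]
Then $|A|(p_n)d_n\to\infty$. Put $r_n=(d_n/|A|(p_n))^{1/2}$, so that $r_n/d_n\to0$ and $r_n|A|(p_n)\to\infty$. Let $q_n$ maximize $|A|(x)(r_n-d_{M_n}(x,p_n))$ on $B_{M_n}(p_n,r_n)$. Then $|A|(q_n)\ge|A|(p_n)$ and $d(q_n)\ge(1-o(1))d_n$. Also, for each fixed $\Lambda$, we have $|A|\le(1+o(1))|A|(q_n)$ on the intrinsic ball of radius $\Lambda/|A|(q_n)$ about $q_n$.

By Theorem~\ref{lam}, the surfaces $2^{-1/2}|A|(q_n)(M_n-q_n)$ converge at the origin to a helicoid on which $|A|$ attains its maximum $\sqrt2$ at $\vec0$. After an orthogonal transformation, this helicoid is $\Sigma$. Theorem~\ref{key} now gives
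\[
\limsup_{n\to\infty}\,2^{-1/2}H_n|A|(q_n)\,d(q_n)^2\le2\pi,
\]
which is a contradiction.

For the first assertion, take the number $\tau$ that corresponds to $\ve=1$. The quantity $H|A|d^2$ is scale invariant, so we may assume that $H=1$. Where $d\le\tau$ it is at most $2\sqrt2\,\pi+1$. Elsewhere it is at most $K(\tau,1)\cR^2$, by Theorem~\ref{MT}.
\end{proof}

\subsection{The extremal examples.}

The surfaces below belong to the family in~\cite{dd}. We choose the parameters so that, as one leaves the axis, the gap on the mean convex side first widens from $\pi$ to almost $2\pi$ and only then begins to close.

\begin{proposition}\label{ex}
Fix $\ve\in(0,1)$. For $H$ small, put $R=\sqrt{2\pi(1-\ve)/H}$. Then there is an $H$-disk $M$ with a point $p$ such that $d_{\R^3}(p,\partial M)\ge R-1$ and $|A_M|(p)\ge\sqrt2-o(1)$ as $H\to0$.
\end{proposition}

\begin{proof}
Let $a=(1-\ve)\pi/\log(1/H)$ and $\psi(\rho)=a-H\rho^2$. Let $\rho_0=(1+o(1))a$ be the positive solution of $\psi(\rho)=\rho$. Then $|\psi|<\rho$ on $(\rho_0,R]$, and we define
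\[
f(\rho)=\int_{\rho_0}^\rho\frac{\psi(t)\sqrt{1+t^2}}{t\sqrt{t^2-\psi(t)^2}}\,dt,\qquad u^\pm=\vt\mp f(\rho).
\]
A direct computation gives $\rho\,\partial_\rho u^\pm/\sqrt{1+|\nabla u^\pm|^2}=\mp\psi$. Hence
\[
\dv\frac{\nabla u^\pm}{\sqrt{1+|\nabla u^\pm|^2}}=\pm2H .
\]
Near $\rho_0$, the function $f$ is $\sqrt{\rho-\rho_0}$ times a positive analytic function, so $\rho$ is an even analytic function of $f$. The two graphs therefore join smoothly along the helix $\rho=\rho_0$. The part with $\rho\le R$ and $|\vt|\le2R$ is an immersed disk $M$ of constant mean curvature $H$. Two of its points can coincide only at a radius $\rho>\rho_0$ where $2f(\rho)\in2\pi\mathbb Z$. So $M$ is embedded if $0<f<\pi$ on $(\rho_0,R]$.

On $[\rho_0,1]$ we have $\psi=(1+o(1))\rho_0$ and $t^2-\psi^2=(1+o(1))(t^2-\rho_0^2)$. Thus
\[
f(1)\longrightarrow\int_1^\infty\frac{dt}{t\sqrt{t^2-1}}=\frac\pi2 .
\]
On $[1,R]$ we have $f'=(1+O(t^{-2}))\psi/t$. So, uniformly on this interval,
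\[
f(\rho)=\frac\pi2+a\log\rho-\frac{H\rho^2}2+o(1).
\]
Since $a\log R\to(1-\ve)\pi/2$, it follows that $f\le\pi-\ve\pi/2+o(1)$ on $[1,R]$ and that $f(R)\to\ve\pi/2$. The function $f$ increases up to $\rho=\sqrt{a/H}>1$ and decreases afterwards. Hence $0<f<\pi$ on $(\rho_0,R]$, and $M$ is an $H$-disk.

Let $p=(\rho_0,0,0)$. Every point of $\partial M$ has $\rho=R$ or $|x_3|\ge2R-\pi$, which gives the distance bound. Along the helix, the normal is horizontal and radial, so it turns at the rate $(1+\rho_0^2)^{-1/2}$ per unit length. One principal curvature at $p$ therefore has absolute value at least $1-o(1)$. So does the other, since their sum is $2H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{const}]
Fix $\ve>0$, and let $\tau$ be given by Theorem~\ref{main}. Suppose that $H\ge\cH$ and $d(p)\ge\delta$. If $Hd(p)\le\tau$, then $\cH\delta^2|A|(p)\le2\sqrt2\,\pi+\ve$. Otherwise $|A|(p)\le C/(\tau\delta)$, so $\cH\delta^2|A|(p)\le C\delta\cH/\tau$. Therefore
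\[
\limsup_{\delta\cH\to0}\cH\delta^2K(\delta,\cH)\le2\sqrt2\,\pi .
\]

By scaling, $\cH\delta^2K_0(\delta,\cH)$ depends only on $\delta\cH$. In Proposition~\ref{ex}, take $\cH=H$ and $\delta=R-1$. As $H\to0$, the product $\delta\cH$ takes all small positive values, and $\cH\delta^2|A|(p)\ge2\sqrt2\,\pi(1-\ve)-o(1)$. Since $\ve$ is arbitrary,
\[
\liminf_{\delta\cH\to0}\cH\delta^2K_0(\delta,\cH)\ge2\sqrt2\,\pi .
\]
As $K_0\le K$, the theorem follows.
\end{proof}

\end{document}
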